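\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Explicit lengths and multiplicities]{Explicit lengths and multiplicities of integrally closed modules over a two-dimensional normal local ring}
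\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13B22, 13H05, 13H15, 14B05}


\begin{abstract}
We prove an explicit Hoskin-Deligne formula for torsion-free modules over a two-dimensional analytically normal local ring, and show that the length and multiplicity formulae of Kodiyalam and Mohan hold over such a ring exactly when it has a rational singularity. Their multiplicity formula persists as an inequality over every Cohen-Macaulay local ring of dimension at least two. Over a two-dimensional regular local ring with infinite residue field we find the least and greatest colengths of integrally closed modules with given rank and ideal of minors, and we determine the ideals of minors of the indecomposable ones in every rank.
\end{abstract}

\maketitle

\section{Introduction}

Zariski's theory \cite{Zrs1938} describes an integrally closed ideal of a two-dimensional regular local ring $R$ by the orders of its transforms in the quadratic transforms $T$ of $R$. The formula of Hoskin \cite{Hsk1956} and Deligne \cite{Dlg1973} gives its colength as a sum of binomial coefficients in these orders. Kodiyalam \cite{Kdy1995} carried Zariski's theory over to torsion-free modules $M$. Kodiyalam and Mohan \cite{KdyMhn2015} then wrote the colength of an integrally closed $M$ in $F=M^{**}$ as a sum of local terms, one for each $T$, and deduced that
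\begin{equation}\label{identity}
e(M)-\lambda(F/M)=e(I(M))-\lambda(R/I(M)),
\end{equation}
where $I(M)$ is the ideal of maximal minors. Their local terms are themselves colengths of modules and are left unevaluated, and their ring is regular with infinite residue field.

Over the same rings, Hayasaka and Kodiyalam \cite{HysKdy2025} showed that \eqref{identity} becomes an inequality for arbitrary $M$, asked when it is an equality, and bounded $e(M)$ in terms of $I(M)$. In \cite{HysKdy2023a,HysKdy2023b} they found the ideals of minors of indecomposable integrally closed modules of ranks two and three, leaving higher ranks open. Formulae for $e(M)$ of a different kind, based on linkage, are due to Chan, Liu and Ulrich \cite{ChnLiuUlr2008}.

Our main result is a length formula in which every term is evaluated. It holds over all two-dimensional analytically normal local rings (Theorem \ref{main}). For $R$ regular and $M$ integrally closed of rank $r$, it reads
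\[
\lambda(F/M)=\sum_T\Big([T:R]\sum_{i=1}^r\binom{n_i(T)+1}{2}+h_{V_T}(M)\Big).
\]
Here $n_1(T)+\dots+n_i(T)$ is the order of the transform of the ideal of $i\times i$ minors, and $h_{V_T}(M)$ is a sum of degrees of maps from a projective line to Grassmannians, read off from the order valuation of $T$. We also prove that the length formula of \cite{KdyMhn2015} and the identity \eqref{identity} extend to all rational singularities, and to no other rings of this class (Theorems \ref{rational} and \ref{defect}). The inequality of \cite{HysKdy2025} is extended to Cohen-Macaulay rings of any dimension $d\geq2$, with all cases of equality (Theorem \ref{CM}). Finally, in the regular case, we obtain the optimal bounds on $\lambda(F/M)$ for each rank and each ideal of minors, with every intermediate value attained when the residue field is algebraically closed (Theorem \ref{range}), and we settle the problem on indecomposable modules in all ranks (Theorem \ref{indec}).

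The paper is arranged as follows. In \S2 we recall what is needed about reductions, resolutions and point bases. The length formulae are proved in \S3 and the multiplicity formulae in \S4. The last section, \S5, treats modules with a prescribed ideal of minors.

\section{Preliminaries}

Rings are Noetherian and modules are finitely generated. We write $\lambda$ for length and $\nu$ for the minimal number of generators, with a subscript when the ring is not $R$.

\subsection{Integral Closures, Reductions and Multiplicities}\label{red}

The facts in this subsection can be found in \cite{BchRim1964}, \cite{Res1987} and Chapter 16 of \cite{HnkSwn2006}.

Let $M$ be a torsion-free module over a domain $R$ with fraction field $K$. For a ring $S$ between $R$ and $K$, the $S$-span of $M$ in $M\otimes K$ is written $MS$. The integral closure of $M$ is $\overline M=\bigcap MV$, where $V$ runs over the discrete valuation rings between $R$ and $K$. If $X$ is normal, proper and birational over $R$, and $M\OO_X$ is locally free, then
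\begin{equation}\label{sections}
H^0(X,M\OO_X)=\overline M.
\end{equation}
Indeed, every $V$ dominates a local ring of $X$, and the left side is the intersection of the stalks in codimension one.

If $M$ lies in a free module $F$ of rank $r$, then $I_j(M)$ denotes the ideal of $j\times j$ minors of a matrix whose columns generate $M$. We put $I_0(M)=R$ and $I(M)=I_r(M)$. Cramer's rule gives
\begin{equation}\label{cramer}
I(M)F\subseteq I_{r-1}(M)M.
\end{equation}
Suppose that $R$ is Cohen-Macaulay local of dimension $d>0$ and that $F/M$ has finite length. The Buchsbaum-Rim multiplicity $e(M)$, like $I(M)$, depends only on $F/M$. A submodule $N\subseteq M$ is a reduction of $M$ if and only if $I(N)$ is a reduction of $I(M)$. If the residue field is infinite, then $M$ has a reduction $N$ generated by $r+d-1$ elements, and $e(M)=\lambda(F/N)$ for any such $N$.

\subsection{Quadratic Transforms and Resolutions}\label{res}

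By a \emph{normal surface singularity} we mean a two-dimensional local ring $(R,\m,k)$ with normal completion. Regular rings and excellent normal rings are included, and $k$ is arbitrary. If $M$ is torsion-free, then $M^{**}$ is the intersection of its localisations at the height one primes. It is integrally closed and $M^{**}/M$ has finite length, but $M^{**}$ need not be free.

Let $Y_R$ be the normalised blow-up of $\m$. Its local rings at closed points are the \emph{first quadratic transforms} of $R$. They are again normal surface singularities. Iteration gives the \emph{quadratic transforms} $T$ of $R$, among which we count $R$. The degree of the residue field extension is written $[T:R]$. The local rings of $Y_R$ at the generic points of its closed fibre are the Rees valuation rings of $\m$.

By Lipman's theorem \cite{Lpm1978}, a finite non-empty sequence of normalised blow-ups of closed points turns $\Spec R$ into a regular scheme $X$, which we call a \emph{resolution}. Further blow-ups make any given non-zero ideal sheaves invertible. Apart from the finitely many centres that were blown up, each quadratic transform of $R$ is regular and contains a local ring of $X$. Every scheme $W$ produced by the sequence carries an ample invertible ideal sheaf that is trivial off the closed fibre, namely a suitable product of powers of the pulled back ideals of the centres. Also $H^2$ vanishes on coherent sheaves on $W$.

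The number $p_g=p_g(R)=\lambda(H^1(X,\OO_X))$ does not depend on $X$, and $R$ is \emph{rational} if it is zero. Regular rings are rational. Repeated use of the Leray spectral sequence gives
\begin{equation}\label{genus}
p_g(R)=\sum_T[T:R]\,\lambda_T(H^1(Y_T,\OO_{Y_T})),
\end{equation}
summed over all quadratic transforms. In particular, quadratic transforms of a rational singularity are rational.

Given a torsion-free $M$, embed it in a free module of the same rank and make the ideal of maximal minors invertible on $X$. Then $M\OO_X$ is locally free, by Lemma 2.4 of \cite{KdyMhn2015}. We put $q(M)=\lambda(H^1(X,M\OO_X))$, which by the projection formula is the same for all such $X$. Since $M\OO_X$ is a quotient of a free sheaf, $q(M)=0$ when $R$ is rational.

We use intersection theory on $X$ as in \cite{Lpm1969}, with degrees taken over $k$. For a sheaf supported on the closed fibre put $\chi=\lambda(H^0)-\lambda(H^1)$. For an effective exceptional divisor $Z=\sum z_EE$ put $\chi(Z)=\chi(\OO_Z)$. Then
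\begin{equation}\label{quadratic}
\chi(Z+Z')=\chi(Z)+\chi(Z')-Z\cdot Z'.
\end{equation}
The Riemann-Roch theorem for a locally free $\OO_Z$-module $\cQ$ of rank $s$ is
\begin{equation}\label{RR}
\chi(\cQ)=s\chi(Z)+\sum_E z_E\deg(\cQ|_E).
\end{equation}
If $I$ and $J$ are ideals of finite colength with $I\OO_X=\OO_X(-Z)$ and $J\OO_X=\OO_X(-Z')$, their mixed multiplicity is $e(I|J)=-Z\cdot Z'$, and $e(I)=e(I|I)$.

\subsection{Point Bases}\label{pb}

Let $R$ be regular of dimension two. The maximal ideal of a quadratic transform $T$ has just one Rees valuation ring, the order valuation ring $V_T$. For an ideal $I$ of finite colength, $I^T$ denotes $IT$ divided by the greatest common divisor of its elements. The numbers $o_T(I)=\ord_T(I^T)$ form the \emph{point basis} of $I$, and $T$ is a \emph{base point} if $o_T(I)>0$. An integrally closed $I$ is determined by its point basis, and its transforms $I^T$ are integrally closed. We have the classical formulae
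\begin{equation}\label{HD}
\lambda(R/\overline I)=\sum_T[T:R]\binom{o_T(I)+1}{2},\qquad
e(I|J)=\sum_T[T:R]\,o_T(I)\,o_T(J).
\end{equation}
For all this see \cite{Lpm1988}. Here $M^{**}$ is always free, and ideals of minors of $M$ are computed in it. Since $I(M)T$ is the product of $I(MT)$ and the determinant of $(MT)^{**}\subseteq M^{**}T$, we have $I(MT)=I(M)^T$.

\section{An explicit Hoskin-Deligne length formula}

Throughout this section $(R,\m,k)$ is a normal surface singularity with fraction field $K$, $M$ is a torsion-free $R$-module of rank $r$, and $F=M^{**}$.

\subsection{On the height of a module at a prime divisor}

A \emph{prime divisor} of $R$ is a discrete valuation ring $V$ of $K$ that dominates $R$ and whose residue field $k(V)$ is transcendental over $k$. Then $k(V)$ is a function field in one variable over $k$. When $R$ is regular, the prime divisors are exactly the $V_T$. The height of a point $p=(p_0:\dots:p_m)$ with coordinates in $k(V)$ is
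\[
\hgt(p)=-\sum_P[k(P):k]\min_l\ord_P(p_l)\geq0,
\]
where $P$ runs over the places of $k(V)/k$. It is zero if the $p_l$ are algebraic over $k$. If the $p_l$ come from sections generating an invertible sheaf on a projective curve with function field $k(V)$, it is the degree of that sheaf.

Let $\pi$ be a uniformiser of $V$ and write
\[
C=FV/MV\cong\bigoplus_{i=1}^rV/\pi^{b_i(V)}V,\qquad 0=b_0(V)\leq b_1(V)\leq\dots\leq b_r(V).
\]

\begin{definition}
Let $f_1,\dots,f_m$ generate $F$. For $0\leq j<b_r(V)$, the images of the $\pi^jf_l$ span the $k(V)$-vector space $U_j=\pi^jC/\pi^{j+1}C$. Express them in a basis of $U_j$, and let $p^{(j)}$ be the point whose coordinates are the maximal minors of the resulting matrix. Put
\[
h_V(M)=\sum_{0\leq j<b_r(V)}\hgt(p^{(j)}),\qquad h(M)=\sum_Vh_V(M).
\]
\end{definition}

The point $p^{(j)}$ does not depend on $\pi$ or on the basis. Adding a redundant generator of $F$ only adds coordinates that are $k$-linear combinations of the old ones. So $h_V(M)$ is well defined. The next proposition shows that almost all $h_V(M)$ vanish.

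Fix a resolution $X$ on which $\cM=M\OO_X$ and $\cF=F\OO_X$ are locally free and the ideal sheaves of $i\times i$ minors of $\cM\to\cF$ are invertible for $1\leq i\leq r$. Put
\[
D_i=\sum_Eb_i(\OO_{X,E})\,E\qquad(0\leq i\leq r),
\]
where $E$ runs over the exceptional curves.

\begin{proposition}\label{euler}
The number $h(M)$ is finite, and $\chi(\cF/\cM)=\sum_{i=1}^r\chi(D_i)+h(M)$.
\end{proposition}

\begin{proof}
Let $A$ be a matrix for $\cM\to\cF$ at a point $z\in X$. Some entry $u_1$ generates $I_1(A)$, so row and column operations bring $A$ to the form $u_1\cdot\operatorname{diag}(1,A')$. The ideals $I_{i-1}(A')=u_1^{-i}I_i(A)$ are principal. By induction, we may choose bases in which $A=\operatorname{diag}(u_1,\dots,u_r)$ with $u_i\mid u_{i+1}$. Put $u_0=1$. Then $u_i$ is a local equation of $D_i$.

Filter $\cC=\cF/\cM$ by the subsheaves $\cC_i=\OO_X(-D_i)\,\cC$, so that $\cC_0=\cC$ and $\cC_r=0$. Near $z$, the quotient $\cC_i/\cC_{i+1}$ is a sum of $r-i$ copies of $(u_i)/(u_{i+1})$. Hence
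\[
\cQ_i=(\cC_i/\cC_{i+1})\otimes\OO_X(D_i)
\]
is locally free of rank $r-i$ on $Z_i=D_{i+1}-D_i$. The natural surjection $\cF\to\cQ_i$ is, near $z$, the projection onto the last $r-i$ coordinates.

Let $V$ be a prime divisor with centre $z$. The same bases diagonalise $MV\subseteq FV$. So for $b_i(V)\leq j<b_{i+1}(V)$, the map $FV\to U_j$ induced by $\pi^j$ is also the projection onto the last $r-i$ coordinates, taken modulo $\pi$. If $z$ is closed, it follows that $p^{(j)}$ has coordinates in the finite extension $k(z)$ of $k$, and so $h_V(M)=0$. Otherwise $z$ is the generic point of an exceptional curve $E$. The coordinates of $p^{(j)}$ are then the $(r-i)$-fold exterior products of the $f_l$, which generate $\det(\cQ_i|_E)$. Thus $\hgt(p^{(j)})=\deg(\cQ_i|_E)$. The number of these $j$ is the coefficient $z_{i,E}$ of $E$ in $Z_i$. Therefore
\[
h(M)=\sum_{i=0}^{r-1}\sum_Ez_{i,E}\deg(\cQ_i|_E).
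\]
Since $\chi(\OO_{Z_i}(-D_i))=\chi(D_{i+1})-\chi(D_i)$, Equation \eqref{RR} gives
\[
\chi(\cC_i/\cC_{i+1})=(r-i)\big(\chi(D_{i+1})-\chi(D_i)\big)+\sum_Ez_{i,E}\deg(\cQ_i|_E).
\]
Summing over $0\leq i<r$ finishes the proof.
\end{proof}

\subsection{The length formula}

The passage from colengths to Euler characteristics on a resolution is familiar from the theory of local Chern classes; see \cite{Whl1993}. Together with Proposition \ref{euler} it gives the following.

\begin{theorem}\label{main}
Let $R$ be a normal surface singularity and let $M$ be a torsion-free $R$-module of rank $r$, with $F=M^{**}$. Then
\begin{equation}\label{general}
\lambda(F/\overline M)=\sum_{i=1}^r\chi(D_i)+h(M)+q(F)-q(M),
\end{equation}
and the last two terms vanish if $R$ is rational. If $R$ is regular, put $n_i(T)=o_T(I_i(M))-o_T(I_{i-1}(M))$. Then
\begin{equation}\label{explicit}
\lambda(F/\overline M)=\sum_T\Big([T:R]\sum_{i=1}^r\binom{n_i(T)+1}{2}+h_{V_T}(M)\Big),
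\end{equation}
where $T$ runs over all quadratic transforms of $R$.
\end{theorem}

The $n_i(T)$ can be negative. As usual $\binom{n+1}2=n(n+1)/2$, so every term in \eqref{explicit} is non-negative.

\begin{proof}
By \eqref{sections}, the cohomology sequence of $0\to\cM\to\cF\to\cF/\cM\to0$ gives $\chi(\cF/\cM)=\lambda(F/\overline M)+q(M)-q(F)$. So \eqref{general} follows from Proposition \ref{euler}.

Let $R$ be regular and put $A_i=D_1+\dots+D_i$. Then $I_i(M)\OO_X=\OO_X(-A_i)$, and $\chi(A_i)=\lambda(R/\overline{I_i(M)})$ because $q(I_i(M))=p_g=0$. Write $m_i=o_T(I_i(M))$. By \eqref{quadratic} and \eqref{HD},
\begin{align*}
\chi(D_i)&=\chi(A_i)-\chi(A_{i-1})+A_{i-1}\cdot(A_i-A_{i-1})\\
&=\sum_T[T:R]\Big(\binom{m_i+1}2-\binom{m_{i-1}+1}2-m_{i-1}(m_i-m_{i-1})\Big)\\
&=\sum_T[T:R]\binom{n_i(T)+1}2.\qedhere
\end{align*}
\end{proof}

\begin{remark}
For an ideal of a regular ring all heights vanish and \eqref{explicit} is the classical formula. For $F=R^2$, let $(a,b)$ be a column of $M$ containing an entry of least value. Then $h_V(M)$ is $b_2(V)-b_1(V)$ times the height of the residue of $(a:b)$.

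The heights cannot be recovered from the ideals of minors. Let $\m=(x,y)$ and $n\geq3$, and let $M\subseteq R^2$ be generated by $\m^{n-1}R^2$ and $(y,-x)$. Both $M$ and $\m\oplus\m^{n-1}$ have $I_1=\m$ and $I_2=\m^n$. Their heights are $n-2$ and $0$ respectively.
\end{remark}

\subsection{The formula of Kodiyalam and Mohan over singular rings}

For a quadratic transform $T$ put $F_T=(MT)^{**}$ and
\[
c_T(M)=\lambda_T\Big(F_T\big/\big(F_T\cap\textstyle\bigcap_VMV\big)\Big),
\]
where $V$ runs over the Rees valuation rings of the maximal ideal of $T$. For regular $T$ this is the local term in Theorem 3.12 of \cite{KdyMhn2015}.

Let $Y=Y_R$, and let $\widetilde M$ be the direct image of $M\OO_X$ on $Y$. By \eqref{sections}, its stalk at a first quadratic transform $T$ is $\overline{MT}$. Put
\[
\delta_R(M)=\lambda(H^1(Y,\widetilde M))-\lambda(H^1(Y,\widetilde M^{**})).
\]
This depends only on the isomorphism class of $M$.

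\begin{proposition}\label{recursion}
We have $\delta_R(M)\geq0$, with equality if $R$ is rational. Moreover
\[
\lambda(F/\overline M)=\sum_T[T:R]\big(c_T(M)-\delta_T(MT)\big),
\]
where $T$ runs over all quadratic transforms, and almost all $c_T(M)$ and $\delta_T(MT)$ vanish.
\end{proposition}

\begin{proof}
The module of sections of the reflexive sheaf $\widetilde M^{**}$ is the intersection of its stalks in codimension one, which is $F\cap\bigcap_VMV$. So there is an exact sequence
\[
0\to\overline M\to F\cap\textstyle\bigcap_VMV\to\bigoplus_TF_T/\overline{MT}\to H^1(\widetilde M)\to H^1(\widetilde M^{**})\to0,
\]
with $T$ running over the first quadratic transforms. Hence $\delta_R(M)\geq0$ and
\[
\lambda(F/\overline M)=c_R(M)-\delta_R(M)+\sum_T[T:R]\,\lambda_T(F_T/\overline{MT}).
\]
Now iterate. If $T$ is not a centre used to form $X$, then $MT$ is free and all terms belonging to $T$ vanish, so the process stops. Finally, the Leray spectral sequence embeds $H^1(Y,\widetilde M)$ in $H^1(X,M\OO_X)$, which is zero if $R$ is rational.
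\end{proof}

\begin{lemma}\label{bad}
If $H^1(Y,\OO_Y)\neq0$, then $\delta_R(J)>0$ for some $\m$-primary ideal $J$.
\end{lemma}

\begin{proof}
The sheaf $\OO_Y(1)=\m\OO_Y$ is ample. So there are an $n\geq1$ with $H^1(\OO_Y(n))=0$ and an $a\in H^0(\OO_Y(n))\subseteq\m$ that generates $\OO_Y(n)$ at all but finitely many points of the closed fibre. Put $J=(a)+\m^{n+l}$ with $l\geq1$. Then $\widetilde J=\OO_Y(n)$ away from these points. Thus $\widetilde J^{**}=\OO_Y(n)$, and it is enough to show that $H^1(\widetilde J)\neq0$ for large $l$.

Let $S$ be the local ring at one of these points. Write $\m S=tS$ and $a=ft^n$. Then $(f,t)$ is primary to the maximal ideal of $S$, and $\overline{JS}=t^n\overline{(f,t^l)}$. The completion $\widehat S$ is normal, so Corollary 6.8.5 of \cite{HnkSwn2006} gives
\[
\bigcap_l\overline{(f,t^l)\widehat S}=\overline{f\widehat S}=f\widehat S.
\]
Chevalley's lemma in $\widehat S/f\widehat S$ now shows that $\overline{(f,t^l)}\subseteq(f,t)$ for large $l$. Hence, for large $l$,
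\[
a\OO_Y\subseteq\widetilde J\subseteq a\OO_Y+\m\OO_Y(n).
\]
The support of $\cG=\OO_Y(n)/a\OO_Y$ is finite over $R$, and so affine. Therefore $H^0(\widetilde J/a\OO_Y)\subseteq H^0(\m\cG)=\m H^0(\cG)$. The connecting map $H^0(\widetilde J/a\OO_Y)\to H^1(a\OO_Y)$ is the restriction of a linear map on $H^0(\cG)$, so its image lies in $\m H^1(a\OO_Y)$. By Nakayama's lemma it is not onto. Thus $H^1(\widetilde J)\neq0$.
\end{proof}

\begin{theorem}\label{rational}
Let $R$ be a normal surface singularity. Every integrally closed torsion-free $R$-module $M$ satisfies
\[
\lambda(M^{**}/M)\leq\sum_T[T:R]\,c_T(M),
\]
and the following conditions are equivalent:
\begin{enumerate}
\item $R$ is rational.
\item Equality holds for all such $M$.
\item Equality holds for all integrally closed $\m$-primary ideals.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{recursion} gives the inequality and (1) $\Rightarrow$ (2), while (2) $\Rightarrow$ (3) is clear. Suppose that $R$ is not rational. By \eqref{genus} and Lemma \ref{bad}, some quadratic transform $T$ has a proper ideal $J$ of finite colength with $\delta_T(J)>0$.

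We claim that $IT\cong J$ for some $\m$-primary ideal $I$. If $T=R$, take $I=J$. Otherwise $T$ is the local ring of a closed point on a scheme $W$ as in \S\ref{res}, which has an ample ideal sheaf $\cA$ trivial off the closed fibre. Let $\cJ\subseteq\OO_W$ have stalk $J$ at this point and be trivial elsewhere. For large $l$, the sheaf $\cJ\cA^l$ is generated by $I=H^0(W,\cJ\cA^l)$, which proves the claim.

The numbers $c_{T'}$ are the same for $I$ and $\overline I$. So Proposition \ref{recursion} shows that the inequality is strict for $\overline I$.
\end{proof}

\section{Multiplicity formulae}

\subsection{An inequality over Cohen-Macaulay rings}

In this subsection $(R,\m,k)$ is Cohen-Macaulay of dimension $d\geq2$, $M$ has finite colength in a free module $F$ of rank $r$, and $I=I(M)$. Given $g_1,\dots,g_{r-1}\in M$, define
\[
\phi:F\to R,\qquad\phi(v)=\det(g_1,\dots,g_{r-1},v).
\]
Note that $\phi(M)\subseteq I$. For two-dimensional regular rings, this map and the next lemma are used in \cite{HysKdy2025} and \cite{HysKdy2023b} respectively.

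\begin{lemma}\label{position}
Suppose that $k$ is infinite and $M\neq F$. There are $g_1,\dots,g_{r+d-1}$ generating a reduction $N$ of $M$, and $c_3,\dots,c_d\in I(N)$, such that
\[
Q=(\phi(g_r),\phi(g_{r+1}),c_3,\dots,c_d)
\]
is a reduction of $I$.
\end{lemma}

\begin{proof}
Take any reduction $N$ with $s=r+d-1$ generators. Their maximal minors satisfy the Pl\"ucker relations. So the fibre ring $B=\bigoplus_nI(N)^n/\m I(N)^n$ defines a closed subscheme $Z$ of dimension $d-1$ of the Grassmannian $\operatorname{Gr}(r,s)$ over $k$. A change of generators by an element of $GL_s(R)$ translates $Z$ by its image in $GL_s(k)$.

The minors $\phi(g_r)$ and $\phi(g_{r+1})$ correspond to two distinct Pl\"ucker coordinates, whose common zero locus $\Sigma$ has codimension at least two. By Kleiman's theorem \cite{Klm1974}, valid in any characteristic, a general translate of $Z$ meets $\Sigma$ in dimension at most $d-3$. Since $GL_s(k)$ is Zariski dense, we may choose the generators so that $B/(\phi(g_r),\phi(g_{r+1}))$ has dimension at most $d-2$. Choose $c_3,\dots,c_d\in I(N)$ whose classes in $B_1$ cut this ring down to dimension zero. Then $Q$ is a reduction of $I(N)$, and hence of $I$.
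\end{proof}

\begin{proposition}\label{gap}
For any choice as in Lemma \ref{position}, put $L=(g_1,\dots,g_{r+1})+(c_3,\dots,c_d)F$. Then $\phi^{-1}(Q)=L\subseteq N$, and
\[
\big(e(I)-\lambda(R/I)\big)-\big(e(M)-\lambda(F/M)\big)=\lambda(N/L)+\lambda\big(I/(\phi(M)+Q)\big).
\]
\end{proposition}

\begin{proof}
The inclusion $L\subseteq N$ follows from \eqref{cramer}, and clearly $\phi(L)\subseteq Q$. The elements $\phi(g_r),\phi(g_{r+1})$ form a regular sequence on $R'=R/(c_3,\dots,c_d)$. They lie in $\phi(F)$, which is the ideal of maximal minors of $(g_1,\dots,g_{r-1})$. By the Hilbert-Burch theorem, the kernel of $\phi\otimes R'$ is generated by $g_1,\dots,g_{r-1}$. If $\phi(v)\in Q$, then $v-\alpha g_r-\beta g_{r+1}$ maps into this kernel for some $\alpha,\beta\in R$, so $v\in L$.

It follows that $M/L\cong(\phi(M)+Q)/Q$. The left side of the asserted equation is $\lambda(I/Q)-\lambda(M/N)$, by \S\ref{red}, and the result follows.
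\end{proof}

The second part of the next theorem answers the question that ends \cite{HysKdy2025}.

\begin{theorem}\label{CM}
Let $R$ be a Cohen-Macaulay local ring of dimension $d\geq2$, let $M\subseteq F=R^r$ have finite colength, and let $I=I(M)$. Then
\[
e(M)-\lambda(F/M)\leq e(I)-\lambda(R/I).
\]
\begin{enumerate}
\item If $d\geq3$, equality holds if and only if $F/M$ is cyclic.
\item If $d=2$ and $k$ is infinite, equality holds if and only if there are $g_1,\dots,g_{r-1}\in M$ with $I=\{\det(g_1,\dots,g_{r-1},v):v\in M\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $M\neq F$ and, by passing to $R[t]_{\m R[t]}$, that $k$ is infinite. The inequality is then immediate from Proposition \ref{gap}.

(1) Both sides depend only on $F/M$, so we may assume that $M\subseteq\m F$, that is, $r=\nu(F/M)$. For $r=1$ equality is trivial. Suppose that $r\geq2$ and that equality holds. Then $N=L$. By \eqref{cramer} we have $(c_3,\dots,c_d)F\subseteq\m N$, so $N$ is generated by $r+1$ elements. Its ideal of maximal minors then has height at most two, whereas it is $\m$-primary. This is a contradiction.

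(2) Here $L=N$ and $Q\subseteq\phi(M)$, so equality implies $\phi(M)=I$. Conversely, suppose that $\phi(M)=I$ for some $g_1,\dots,g_{r-1}$. Choose $g_r,g_{r+1}\in M$ whose images generate a reduction of $I$. By \S\ref{red}, the elements $g_1,\dots,g_{r+1}$ generate a reduction of $M$, and Proposition \ref{gap} gives equality.
\end{proof}

\subsection{Equalities over normal surface singularities}

The exact sequence of sheaves in the next proof is the one used by Artin and Verdier \cite{ArtVrd1985} for reflexive modules. For a direct sum of two ideals, the link between \eqref{identity} and rationality goes back to Lipman \cite{Lpm1969} and Rees \cite{Res1981}.

\begin{theorem}\label{defect}
Let $R$ be a normal surface singularity, let $M\subseteq F=R^r$ have finite colength, and let $I=I(M)$. Then
\[
\big(e(I)-\lambda(R/\overline I)\big)-\big(e(M)-\lambda(F/\overline M)\big)=(r-1)p_g+q(I)-q(M).
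\]
This number lies between $0$ and $(r-1)p_g$, and both values occur with $M$ and $I$ integrally closed.

If $R$ is rational and $M$ is integrally closed, then $I$ is integrally closed and \eqref{identity} holds. If $R$ is not rational, then \eqref{identity} fails for an integrally closed module of each rank $r\geq2$.
\end{theorem}

\begin{proof}
Take a resolution $X$ on which $I\OO_X$ is invertible. Its base change to $R[t]_{\m R[t]}$ is again a resolution. Cohomology commutes with this base change, and so does integral closure by \eqref{sections}. So, except for the construction of examples, we may assume that $k$ is infinite. We may also assume that $M\neq F$.

Choose $g_1,\dots,g_{r+1}$ as in Lemma \ref{position}. At each point of $X$, one of $\phi(g_r)$ and $\phi(g_{r+1})$ generates $I\OO_X$. By Cramer's rule, the corresponding element together with $g_1,\dots,g_{r-1}$ is a basis of $M\OO_X$ at that point. Hence
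\[
0\to\OO_X^{r-1}\to M\OO_X\xrightarrow{\ \phi\ }I\OO_X\to0
\]
is exact, and so is
\[
0\to\overline I/\phi(\overline M)\to H^1(\OO_X)^{r-1}\to H^1(M\OO_X)\to H^1(I\OO_X)\to0.
\]
Proposition \ref{gap} gives $\overline M/N\cong\phi(\overline M)/Q$. The number to be computed is therefore
\[
\lambda(\overline I/Q)-\lambda(\overline M/N)=\lambda(\overline I/\phi(\overline M)).
\]
This proves the formula and the bounds. If $p_g=0$ and $M=\overline M$, then $\overline I=\phi(M)\subseteq I$, so $I$ is integrally closed and \eqref{identity} holds.

For the examples, let $\cA$ be an ample ideal sheaf on $X$ that is trivial off the closed fibre. After replacing it by a power, we may assume that $\cA$ is globally generated, that $H^1(\cA^j)=0$ for $j\geq1$, and that $\bigoplus_j H^0(\cA^j)$ is generated in degree one. All powers of $J=H^0(\cA)$ are then integrally closed and have $q=0$. So $J^{\oplus r}$ gives the value $(r-1)p_g$, while $J\oplus R^{r-1}$ gives $0$.
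\end{proof}

The cohomological terms in Theorems \ref{main} and \ref{defect} cancel when the two are combined. The resulting formula needs neither rationality nor integral closedness.

\begin{corollary}\label{mult}
Let $R$ be a normal surface singularity, let $M\subseteq R^r$ have finite colength, and put $I_j=I_j(M)$. Then
\[
e(M)=\sum_{j=1}^re(I_j)-\sum_{j=1}^{r-1}e(I_j|I_{j+1})+h(M).
\]
\end{corollary}

\begin{proof}
Put $A_j=D_1+\dots+D_j$, so that $I_j\OO_X=\OO_X(-A_j)$. Apply \eqref{general} to $M$, where $q(F)=rp_g$, and to $I=I_r$, where it reads $\lambda(R/\overline I)=\chi(A_r)+p_g-q(I)$. Substituting in Theorem \ref{defect} and using \eqref{quadratic}, we get
\[
e(M)-h(M)=-A_r^2-\chi(A_r)+\sum_i\chi(D_i)=-\sum_{i\leq j}D_i\cdot D_j=-\sum_jA_j\cdot(A_j-A_{j-1}).\qedhere
\]
\end{proof}

\section{Integrally closed modules with a given ideal of minors}

In this section $(R,\m,k)$ is regular of dimension two, $k$ is infinite and $r\geq2$. For $n\geq0$ put
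\[
\beta_r(n)=\sum_{j\geq0}\max(n-jr,0).
\]
Call a list of integers \emph{balanced} if any two differ by at most one. If $b_1,\dots,b_r\geq0$ have sum $n$, then
\begin{equation}\label{convex}
\sum_i\binom{b_i+1}2=\sum_{j\geq0}\sum_i\max(b_i-j,0)\geq\beta_r(n),
\end{equation}
with equality if the list is balanced.

\subsection{Constructing modules on the blow-up}

The scheme $Y=Y_R$ is closed in $\mathbb P^1_R$, its closed fibre is $E=\mathbb P^1_k$, and $\OO_Y(1)=\m\OO_Y=\OO_Y(-E)$. For a coherent sheaf $\cG$ on $Y$,
\begin{equation}\label{regularity}
\cG\text{ is globally generated}\iff H^1(\cG(-1))=0,
\end{equation}
and in that case $H^1(\cG)=0$ too. The forward implication holds because $\cG$ is a quotient of a free sheaf on $\mathbb P^1_R$. The converse is the Castelnuovo-Mumford lemma.

By a \emph{generated bundle} we mean a globally generated locally free sheaf $\cN$ of rank $r$ on $Y$. We have $\cN|_E\cong\bigoplus\OO_E(a_i)$ with all $a_i\geq0$. Call $(a_i)$ the \emph{type} of $\cN$ and $n=\sum a_i$ its \emph{degree}. If $N=H^0(\cN)$, then $\cN=N\OO_Y$. The ideal sheaf $I(N)\OO_Y\cong\det\cN$ is invertible and trivial off $E$. It is therefore $\OO_Y(n)$, so $\ord_RI(N)=n$. Put $c(\cN)=\lambda(N^{**}/N)$. The bundle $\bigoplus\OO_Y(a_i)$ of balanced type has $c=\beta_r(n)$.

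Bounds of the following kind for bundles of fixed splitting type on a single blow-up appear in \cite{Bch2000}. Elementary transformations were used to realise intermediate values, in rank two, in \cite{BllGsp2003}.

\begin{lemma}\label{local}
Every integer $c$ with $\beta_r(n)\leq c\leq\binom{n+1}2$ equals $c(\cN)$ for some generated bundle $\cN$ of degree $n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $1\leq s\leq\min(r,n)$, and let $\cN'$ be a generated bundle of degree $n-s$. Since $r-s<r$ and $E$ is a curve, $r-s$ general sections of $\cN'|_E$ span a trivial subbundle. The quotient $\cQ$ is globally generated of rank $s$ and degree $n-s$, so $\lambda(H^0(\cQ))=n$. The kernel $\cN$ of $\cN'\to\cQ$ is locally free with determinant $(\det\cN')(-sE)$, and so has degree $n$. The exact sequence
\[
0\to\cN'(1)\to\cN\to\OO_E^{r-s}\to0
\]
shows that $H^1(\cN(-1))=0$. Hence $\cN$ is a generated bundle and $c(\cN)=c(\cN')+n$.

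By induction, $c(\cN')$ can be any integer in any of the intervals $[\beta_r(m),\binom{m+1}2]$ with $\max(n-r,0)\leq m\leq n-1$. These leave no gaps, because $r\geq2$ gives
\[
\beta_r(m+1)\leq m+1+\binom m2=\binom{m+1}2+1.
\]
It remains to note that $n+\beta_r(\max(n-r,0))=\beta_r(n)$ and $n+\binom n2=\binom{n+1}2$.
\end{proof}

The next lemma is a case of Rosenbrock's theorem in control theory \cite{Rsn1970}. We include the standard argument.

\begin{lemma}\label{span}
Let $a_1,\dots,a_r\geq0$, and let $P$ be a $k[t]$-module with $\dim_kP\leq\sum a_i$. Suppose that either $P$ is cyclic, or $P$ is generated by $r$ elements and $(a_i)$ is balanced. Then there are $p_1,\dots,p_r\in P$ such that the elements $t^jp_i$ with $0\leq j<a_i$ span $P$ over $k$.
\end{lemma}

\begin{proof}
If $p$ generates $P$, take $p_i=t^{a_1+\dots+a_{i-1}}p$.

In the other case, consider the $r\times r$ matrices over $k[t]$ that present $P$. The column degrees $d_i$ of such a matrix have sum at least the degree of its determinant, which is $\dim_kP$. Call the matrix reduced if equality holds, as it does for a diagonal presentation. The leading coefficient vectors of the columns of a reduced matrix are independent. So, after constant row operations, the $i$th diagonal entry is monic of degree $d_i$ and the other entries of column $i$ have smaller degree.

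Choose such a matrix with $\sum d_i^2$ least. We claim that $(d_i)$ is balanced. If, say, $d_1\geq d_2+2$, add $t$ times the second row to the first. The top entry of column $2$ becomes monic of degree $d_2+1$, and no other column grows in degree. Subtracting a scalar multiple of $t^{d_1-d_2-1}$ times column $2$ from column $1$ now lowers the degree of column $1$ below $d_1$. The new degrees are at most $d_1-1,d_2+1,d_3,\dots,d_r$, and hence equal to these numbers. This contradicts the choice of the matrix.

Let $p_i$ be the images of the basis vectors. For $j\geq d_i$, column $i$ expresses $t^jp_i$ in terms of elements $t^{j'}p_l$ with $j'<j$. So the $t^jp_i$ with $j<d_i$ span $P$. Both lists are balanced and $\sum d_i\leq\sum a_i$, so $d_i\leq a_i$ for all $i$ after reordering.
\end{proof}

\begin{lemma}\label{proximity}
Let $J$ be an $\m$-primary ideal, and let $T_1,\dots,T_s$ be distinct first quadratic transforms. If $P_j$ is a $T_j$-module with zeroth Fitting ideal $J^{T_j}$, then $\sum_j\dim_k(P_j/\m P_j)\leq\ord_RJ$.
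\end{lemma}

\begin{proof}
Over the discrete valuation ring $T_j/\m T_j$, the length of $P_j/\m P_j$ is the colength of the image of $J^{T_j}$. An element of $J$ of order $n=\ord_RJ$ gives a non-zero section of $\OO_E(n)$ whose local equations lie in these images. Its divisor of zeros has degree $n$.
\end{proof}

\begin{proposition}\label{glue}
Let $I$ be an integrally closed $\m$-primary ideal of order $n$, and let $T_1,\dots,T_s$ be its base points among the first quadratic transforms. Let $M_j$ be an integrally closed $T_j$-module of rank $r$ with $I(M_j)=I^{T_j}$, and put $P_j=M_j^{**}/M_j$. Let $\cN$ be a generated bundle of degree $n$. Suppose that either all $P_j$ are cyclic or $\cN$ has balanced type. Then there is an integrally closed $R$-module $M$ of rank $r$ with $I(M)=I$ and
\[
\lambda(M^{**}/M)=c(\cN)+\sum_j[T_j:R]\,\lambda_{T_j}(P_j).
\]
\end{proposition}

\begin{proof}
Choose generators $x,y$ of $\m$ so that all $T_j$ lie on the chart $\Spec R[t]$, where $t=y/x$. Trivialise $\OO_Y(1)$ on this chart by $x$. Let $\cP$ be the sheaf of finite length on $Y$ with stalks $P_j$, and put $P=\bigoplus P_j/\m P_j$. By Lemma \ref{proximity} and the Chinese remainder theorem, Lemma \ref{span} applies to $P$ and the type $(a_i)$ of $\cN$. The sections of $\OO_E(a_i-1)$ are the polynomials in $t$ of degree less than $a_i$. So the $p_i$ define a map $\cN|_E\to\cP|_E$ for which $H^0(\cN(-1)|_E)\to P$ is onto.

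Lift this map, stalk by stalk, to $\cN\to\cP$. The lift is onto by Nakayama's lemma; let $\cM$ be its kernel. Since $H^1(\cN)=0$, all sections of $\cN(-1)|_E$ extend to $Y$. Thus $H^0(\cN(-1))\to H^0(\cP(-1))$ is onto modulo $\m$, and hence onto. It follows that $H^1(\cM(-1))=0$. By \eqref{regularity}, $\cM$ is generated by $M=H^0(\cM)$, and with $N=H^0(\cN)$ the sequence
\[
0\to M\to N\to\textstyle\bigoplus_jP_j\to0
\]
is exact. This gives the stated colength.

The stalk $MT_j$ is the kernel of a surjection from a free module of rank $r$ onto $P_j$. Any two such surjections over a local ring differ by an automorphism, so $MT_j\cong M_j$. At the other first quadratic transforms $T$, the stalk $MT$ is free. As $M$ is the intersection of all these stalks, it is integrally closed. Moreover $I(M)^T=I(MT)=I^T$ for every first quadratic transform $T$, and $\ord_RI(M)=n$ because $MV_R=NV_R$. So $I(M)$ has the same point basis as $I$. It is integrally closed by Theorem \ref{defect}, and therefore equals $I$.
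\end{proof}

\subsection{The possible colengths}

\begin{theorem}\label{range}
Let $I$ be an integrally closed $\m$-primary ideal. Every integrally closed module $M$ of rank $r$ with $I(M)=I$ satisfies
\[
\sum_T[T:R]\,\beta_r(o_T(I))\leq\lambda(M^{**}/M)\leq\sum_T[T:R]\binom{o_T(I)+1}2.
\]
Both bounds are attained for every $I$ and every $r$. If $[T:R]=1$ for all base points $T$ of $I$, in particular if $k$ is algebraically closed, then so is every integer between them.
\end{theorem}

\begin{proof}
Put $F=M^{**}$, $V=V_R$ and $n=\ord_RI$. The module $F\cap MV$ is integrally closed, has double dual $F$, and generates $MV$. So its numbers $n_i(R)$ are the $b_i(V)$ of $M$, which have sum $n$. Applying \eqref{explicit} to this module and using \eqref{convex} gives $c_R(M)\geq\beta_r(n)$. The same argument over $T$ gives $c_T(M)\geq\beta_r(o_T(I))$. The lower bound now follows from Theorem \ref{rational}.

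In the proof of Theorem \ref{defect} we found $\phi:F\to R$ with $\phi(M)=I$ and $\ker\phi\subseteq M$. So $F/M$ embeds in $R/I$, which gives the upper bound. It is attained by $I\oplus R^{r-1}$.

We prove the remaining assertions by induction on the number of base points. Let $T_1,\dots,T_s$ be as in Proposition \ref{glue}, where possibly $s=0$. Let $\sigma$ and $\tau$ be the sums, weighted by $[T_j:R]$, of the lower and of the upper bounds for the ideals $I^{T_j}$. The bounds for $I$ are then $\beta_r(n)+\sigma$ and $\binom{n+1}2+\tau$.

First apply Proposition \ref{glue} with $\cN=\bigoplus\OO_Y(a_i)$ of balanced type and with the $M_j$ supplied by induction. This realises $\beta_r(n)+\sigma$. When all residue degrees are one, it realises every integer from $\beta_r(n)+\sigma$ to $\beta_r(n)+\tau$. Next apply it with $M_j=I^{T_j}\oplus T_j^{r-1}$ and with the bundles of Lemma \ref{local}. This realises every integer from $\beta_r(n)+\tau$ to $\binom{n+1}2+\tau$.
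\end{proof}

\begin{corollary}\label{bound}
Every torsion-free module $M$ of rank $r$, with $I=I(M)$, satisfies
\[
e(M)\geq\sum_T[T:R]\Big(\binom{o_T(I)}2+\beta_r(o_T(I))\Big).
\]
For each $r$ and each $\overline I$ this bound is attained.
\end{corollary}

\begin{proof}
Passing to $\overline M$ changes neither $e(M)$ nor the point basis of $I$. Now combine Theorem \ref{range} with \eqref{identity} and \eqref{HD}.
\end{proof}

\begin{remark}
The lower bound for $e(M)$ in Theorem 1 of \cite{HysKdy2025} is $e(I)-\lambda(R/\adj I)=\lambda(R/\overline I)$, where $\adj I$ is the adjoint ideal. This is what Corollary \ref{bound} gives when $\beta_r(n)$ is replaced by its first term $n$. So the corollary is strictly stronger whenever $\ord_RI>r$.
\end{remark}

\subsection{Indecomposable modules}

We close with a second application of \eqref{regularity} and Lemma \ref{proximity}. In the next theorem, sufficiency in all ranks and necessity in ranks two and three are due to Hayasaka and Kodiyalam \cite{HysKdy2023a,HysKdy2023b}. What is new is necessity in all ranks.

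\begin{theorem}\label{indec}
An integrally closed $\m$-primary ideal $I$ is the ideal of minors of an indecomposable integrally closed module of rank $r\geq2$ if and only if one of the following holds:
\begin{enumerate}
\item $\ord_RI>r$.
\item $\ord_RI=r$, and $I$ is not a product of two integrally closed $\m$-primary ideals whose only common base point is $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
The existence theorem in \S3 of \cite{HysKdy2023b} gives such a module if $\ord_RI>r$. It also gives one if $\ord_RI=r$ and $I$ has no factorisation $JJ'$ into integrally closed $\m$-primary ideals with
\[
\lambda(R/JJ')=\lambda(R/J)+\lambda(R/J')+\ord_RJ\cdot\ord_RJ'.
\]
By \eqref{HD}, this equation says that $R$ is the only common base point of $J$ and $J'$.

Conversely, let $M$ be indecomposable and integrally closed of rank $r$, with $I(M)=I$ and $F=M^{**}$. As $M$ has no free summand, $M\subseteq\m F$, and so $\ord_RI\geq r$. Suppose that $\ord_RI=r$ and that $I=JJ'$, where $R$ is the only common base point of $J$ and $J'$. Put $\cM=M\OO_Y$. Since $M\subseteq H^0(\cM)\subseteq\overline M$, we have $H^0(\cM)=M$.

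The inclusion $\cM\subseteq F\otimes\OO_Y(1)$ is an equality off $E$. Comparing determinants shows that it is also an equality at the generic point of $E$. So there is an exact sequence
\[
0\to\cM(-1)\to F\otimes\OO_Y\to\cP\to0
\]
with $\cP$ of finite length. The non-zero stalks $P_1,\dots,P_s$ of $\cP$ lie at the base points $T_1,\dots,T_s$ of $I$ on $Y$, and have Fitting ideals $I^{T_j}$.

By \eqref{regularity}, the $R$-linear map $F\to\bigoplus P_j$ is onto. So we can write $F=F_0\oplus F_1\oplus\dots\oplus F_s$, where $F_0$ maps to zero and $F_j$ maps onto the summand $P_j$ as a minimal free cover. The map $F\otimes\OO_Y\to\cP$ is determined by its effect on $F$. Hence $\cM$ and $M$ decompose accordingly, and the summand of $M$ in $F_0$ is $\m F_0$.

As $M$ is indecomposable and $r\geq2$, we must have $F_0=0$ and $s=1$. Thus $\dim_k(P_1/\m P_1)=r$. But $T_1$ is a base point of only one of the two factors, say $J$, and so $I^{T_1}=J^{T_1}$. Lemma \ref{proximity} now gives $r\leq\ord_RJ<r$, a contradiction.
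\end{proof}

\begin{thebibliography}{99}

\bibitem{ArtVrd1985} M. Artin and J.-L. Verdier, \emph{Reflexive modules over rational double points}, Math. Ann. 270 (1985), 79--82.

\bibitem{BllGsp2003} E. Ballico and E. Gasparim, \emph{Vector bundles on a neighborhood of an exceptional curve and elementary transformations}, arXiv:math/0108146.

\bibitem{Bch2000} N. P. Buchdahl, \emph{Blowups and gauge fields}, arXiv:alg-geom/9505006.

\bibitem{BchRim1964} D. A. Buchsbaum and D. S. Rim, \emph{A generalized Koszul complex. II. Depth and multiplicity}, Trans. Amer. Math. Soc. 111 (1964), 197--224.

\bibitem{ChnLiuUlr2008} C-Y. J. Chan, J.-C. Liu and B. Ulrich, \emph{Buchsbaum-Rim multiplicities as Hilbert-Samuel multiplicities}, arXiv:math/0606413.

\bibitem{Dlg1973} P. Deligne, \emph{Intersections sur les surfaces r\'eguli\`eres}, SGA 7 II, Lecture Notes in Math. 340, Springer, 1973, 1--38.

\bibitem{HysKdy2023a} F. Hayasaka and V. Kodiyalam, \emph{Note on indecomposable integrally closed modules of rank 2 over two-dimensional regular local rings}, arXiv:2304.09520.

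\bibitem{HysKdy2023b} F. Hayasaka and V. Kodiyalam, \emph{Indecomposable integrally closed modules of rank 3 over two-dimensional regular local rings}, arXiv:2312.11077.

\bibitem{HysKdy2025} F. Hayasaka and V. Kodiyalam, \emph{Note on length and multiplicity of modules over two-dimensional regular local rings}, arXiv:2510.07779.

\bibitem{Hsk1956} M. A. Hoskin, \emph{Zero-dimensional valuation ideals associated with plane curve branches}, Proc. London Math. Soc. (3) 6 (1956), 70--99.

\bibitem{HnkSwn2006} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem{Klm1974} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem{Kdy1995} V. Kodiyalam, \emph{Integrally closed modules over two-dimensional regular local rings}, Trans. Amer. Math. Soc. 347 (1995), 3551--3573.

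\bibitem{KdyMhn2015} V. Kodiyalam and R. Mohan, \emph{Lengths and multiplicities of integrally closed modules over a two-dimensional regular local ring}, J. Algebra 425 (2015), 392--409; arXiv:1412.1404.

\bibitem{Lpm1969} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.

\bibitem{Lpm1978} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978), 151--207.

\bibitem{Lpm1988} J. Lipman, \emph{On complete ideals in regular local rings}, Algebraic Geometry and Commutative Algebra, Vol. I, Kinokuniya, Tokyo, 1988, 203--231.

\bibitem{Res1981} D. Rees, \emph{Hilbert functions and pseudo-rational local rings of dimension two}, J. London Math. Soc. (2) 24 (1981), 467--479.

\bibitem{Res1987} D. Rees, \emph{Reduction of modules}, Math. Proc. Cambridge Philos. Soc. 101 (1987), 431--449.

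\bibitem{Rsn1970} H. H. Rosenbrock, \emph{State-space and multivariable theory}, Nelson, London, 1970.

\bibitem{Whl1993} J. Wahl, \emph{Second Chern class and Riemann-Roch for vector bundles on resolutions of surface singularities}, Math. Ann. 295 (1993), 81--110.

\bibitem{Zrs1938} O. Zariski, \emph{Polynomial ideals defined by infinitely near base points}, Amer. J. Math. 60 (1938), 151--204.

\end{thebibliography}

\end{document}
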